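\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand\para[1]{\par\medskip\noindent\refstepcounter{theorem}\thetheorem.\ \ \textit{#1.}\ \ }
\renewcommand\qedsymbol{\textit{q.e.d.}}
\numberwithin{equation}{section}

\newcommand\G{\mathcal G}
\renewcommand\H{\mathcal H}
\newcommand\T{\mathcal T}
\newcommand\U{\mathcal U}
\newcommand\E{\mathcal E}
\newcommand\Rep{\mathcal R}
\newcommand\Euc{\mathit{Euc}}
\newcommand\one{\mathbf 1}
\newcommand\id{\mathrm{id}}
\newcommand\Z{\mathbb Z}
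\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\triv[1]{\underline{#1}}

\begin{document}

\title{A Tannaka Theorem for Hausdorff Lie Groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We remove the hypothesis of properness from Trentinaglia's Tannaka duality theorem: a Lie groupoid is isomorphic to the Tannakian groupoid of its representations on smooth Hilbert fields if and only if it is Hausdorff. We then dispense with the forgetful functor. We describe in terms of tensor functors the generalized morphisms into any locally compact groupoid with a Haar system and, in the smooth category, those into any proper Lie groupoid.
\end{abstract}

\section*{Introduction}

There are two classical ways of recovering a group from its representations. Tannaka's theorem identifies a compact group with the self-conjugate, tensor preserving automorphisms of the forgetful functor on its finite dimensional representations. Tatsuuma's theorem \cite{Tat} does the same for any locally compact group, at the cost of admitting unitary representations of infinite dimension.

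The first theorem has been carried over to groupoids by Trentinaglia. Vector bundles are too few for the purpose \cite{T2}, but he proved in \cite{T1} that a \emph{proper} Lie groupoid $\G$ is isomorphic to the Tannakian groupoid of its representations on smooth Euclidean fields, which are fields of finite dimensional Hilbert spaces of varying dimension. In \cite{T3} he obtained a topological counterpart for proper locally compact groupoids. Both results rest on averaging, and they leave out most of the groupoids that occur in dynamics and in foliation theory. Outside the proper case, the closest result known to us is due to Paterson \cite{Pat}. For a certain class of locally compact groupoids, he extends Eymard's duality \cite{Eym} by recovering the group of global bisections from the Fourier algebra.

Properness cannot be dropped while the fibres are kept finite dimensional. This is seen already for the group $\Z$. Assign to each invertible operator on a finite dimensional space its unipotent part. This is a self-conjugate, tensor preserving automorphism of the forgetful functor, and it comes from no integer. We therefore admit smooth fields of Hilbert spaces of any dimension, and we otherwise form the Tannakian groupoid $\T(\G)$, its $C^\infty$-structure and the enveloping homomorphism $\pi:\G\to\T(\G)$ as in \cite{T1}. Our main result (Theorem \ref{main}) determines exactly when duality holds.

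\begin{thmA}
For an arbitrary Lie groupoid $\G$, the following are equivalent:
\begin{enumerate}
\item[i)] $\G$ is Hausdorff;
\item[ii)] $\pi$ is injective;
\item[iii)] $\pi$ is an isomorphism of groupoids and of $C^\infty$-spaces.
\end{enumerate}
This holds whether one uses all representations on smooth Hilbert fields or only the unitary ones.
\end{thmA}

The same proof reconstructs every locally compact Hausdorff groupoid with a Haar system (Theorem \ref{lc}). One may then ask whether the forgetful functor is needed at all, and whether morphisms can be reconstructed as well. We give two answers (Theorems \ref{B} and \ref{C}). The terms \emph{admissible} and \emph{exact} refer to preservation properties that are spelled out in Definitions \ref{adm} and \ref{exact}.

\begin{thmB}
Let $\G$ and $\H$ be locally compact Hausdorff groupoids with Haar systems. Principal $\G$-bundles over $\H$ are equivalent to admissible tensor functors from the continuous unitary representations of $\G$ to those of $\H$. The groupoids are Morita equivalent if and only if these two tensor categories are unitarily equivalent.
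\end{thmB}

\begin{thmC}
Let $\G$ be a proper Lie groupoid and $\H$ any Lie groupoid. Smooth principal $\G$-bundles over $\H$ are equivalent to exact tensor functors from the representations of $\G$ on smooth Euclidean fields to those of $\H$.
\end{thmC}

Theorem A enlarges the class of groupoids, and has to enlarge the category of representations with it. Theorem C strengthens the theorem of \cite{T1} within its own category. That theorem amounts to the full faithfulness in Theorem C, and we use it; what we add is essential surjectivity. We do not prove a smooth analogue of Theorem B for groupoids that are not proper. There we obtain only full faithfulness (Corollary \ref{ff}).

The proof of Theorem A needs no averaging, no linearization and no duality theorem for the isotropy groups. It follows the pattern set by Tatsuuma and Eymard: a tensor automorphism normalizes the multiplication operators on the regular representation, and Fell's absorption principle ties every other representation to the regular one. The idea of recovering a principal bundle from the isomorphisms between fibre functors comes from the algebraic theory \cite{Del}, and Theorems B and C are modelled on Lurie's theorem for geometric stacks \cite{Lur}.

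\tableofcontents

\section{Groupoids and Principal Bundles}

This section fixes our conventions. We refer to \cite{T1,Ren,Mrc} for details.

\para{Groupoids}
As in \cite{T1}, the base $M$ of a Lie groupoid $\G$ is Hausdorff and second countable, and the source and target maps $s,t$ are submersions with Hausdorff fibres. The manifold of arrows need not be Hausdorff; when it is, we call $\G$ \emph{Hausdorff}. We write $1_x$ for the unit at $x$ and, departing from \cite{T1}, we put $\G^x=t^{-1}(x)$.

A \emph{Haar system} is a left invariant family of Radon measures $\mu^x$, with support $\G^x$, such that $x\mapsto\int f\,d\mu^x$ is continuous for $f\in C_c(\G)$. By a \emph{locally compact groupoid} we mean a locally compact Hausdorff groupoid equipped with a Haar system.

On a Hausdorff Lie groupoid we use the Haar system given by a left invariant Riemannian metric on the target fibres. For a smooth map $p:U\to M$, put $U\times_M\G=\{(u,h):p(u)=t(h)\}$. Call a function on this manifold \emph{properly supported} if, locally on $U$, it vanishes for $h$ outside a compact subset of $\G$. If $\Phi$ is smooth and properly supported, then $u\mapsto\int\Phi(u,h)\,d\mu^{p(u)}(h)$ is smooth.

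\para{Principal bundles}\label{bundles}
Let $\H$ be a second groupoid, with base $N$. A \emph{principal $\G$-bundle over $\H$} is a space $P$ with maps $\tau:P\to M$ and $\sigma:P\to N$, a left $\G$-action along $\tau$ preserving $\sigma$, and a commuting right $\H$-action along $\sigma$ preserving $\tau$. One requires $\sigma$ to be an open surjection and $(g,p)\mapsto(gp,p)$ to be a homeomorphism onto $P\times_NP$. In the smooth case $\sigma$ is to be a surjective submersion and the latter map a diffeomorphism. Every morphism of principal bundles is an isomorphism. Principal bundles can be composed, and the invertible ones are the Morita equivalences.

A representation $R$ of $\G$, of any of the kinds considered below, yields by descent a representation $P^*R=(\tau^*R)/\G$ of $\H$; see \cite{LeG} for the continuous case. Each $p\in P$ identifies $(P^*R)_{\sigma(p)}$ with $R_{\tau(p)}$. Composition of bundles corresponds to composition of the tensor functors $P^*$.

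\section{Smooth Hilbert Fields}

We now introduce our type of representations. As in diffeology, we prescribe the smooth sections along all smooth maps.

\begin{definition}\label{field}
A \emph{smooth Hilbert field} over a manifold $X$ consists of complex Hilbert spaces $H_x$ $(x\in X)$ and, for each smooth map $p:U\to X$, a $C^\infty(U)$-module $H(p)$ of functions $u\mapsto\xi(u)\in H_{p(u)}$, called \emph{sections along $p$}. We require the following.
\begin{enumerate}
\item[i)] Membership in $H(p)$ is a local condition on $U$, and $\xi\circ q\in H(p\circ q)$ for $\xi\in H(p)$ and smooth $q:U'\to U$.
\item[ii)] The function $\ip\xi\eta$ is smooth for all $\xi,\eta\in H(p)$.
\item[iii)] The values at $x$ of the sections along the inclusions of open neighbourhoods of $x$ are dense in $H_x$.
\end{enumerate}
A \emph{morphism} is a family of bounded operators which carries sections to sections.
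\end{definition}

Inner products are linear in the first variable. A \emph{section}, without qualification, is a section along the identity. A section along a constant map is norm continuous, by ii) applied over $U\times U$.

The fibres of $H\otimes H'$ are the Hilbert tensor products, and its sections along $p$ are locally finite sums of products $\xi\otimes\xi'$. The unit $\one$ is the trivial line bundle. Conjugates and direct sums are formed fibrewise, and pullbacks are given by $(f^*H)(p)=H(f\circ p)$.

The fields of \cite[5.8]{T1} are those whose sections along every map are locally finite combinations, with smooth coefficients, of pullbacks of local sections. They form a full subcategory, which contains the Euclidean fields. It is too small for our purpose, because the translates of a bump function on $\R$ span a space of infinite dimension.

\para{Representations}
A \emph{representation} of a Lie groupoid $\G$ is a smooth Hilbert field $R$ over $M$ with a unital, multiplicative morphism $s^*R\to t^*R$. We write $g_R:R_{s(g)}\to R_{t(g)}$, or just $g$, for the action of an arrow. Thus, if $\gamma:U\to\G$ is smooth and $w$ is a section along $s\circ\gamma$, then $u\mapsto\gamma(u)w(u)$ is a section along $t\circ\gamma$. Representations and equivariant morphisms form a tensor category $\Rep(\G)$. Those in which all $g_R$ are unitary form a full tensor subcategory $\U(\G)$. Everything up to the end of \S\ref{proofsec} applies to either category.

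\para{The Tannakian groupoid}
An arrow $\lambda:x\to x'$ of $\T(\G)$ is a family of bounded invertible operators $\lambda_R:R_x\to R_{x'}$, natural in $R$, such that
\[
\lambda_{R\otimes R'}=\lambda_R\otimes\lambda_{R'},\qquad\lambda_\one=\id.
\]
The \emph{enveloping homomorphism} is given by $\pi(g)_R=g_R$. In \cite{T1} the arrows are also required to be self-conjugate. Each $\pi(g)$ is self-conjugate, so our results hold with or without this requirement.

The \emph{representative functions} are the functions $\lambda\mapsto\ip{\lambda_Rv(x)}{v'(x')}$, where $v,v'$ are sections of some $R$. We give $\T(\G)$ the coarsest topology making them continuous. Its \emph{$C^\infty$-structure} is the sheaf of functions which are locally smooth functions of finitely many of their real and imaginary parts. Representative functions pull back along $\pi$ to smooth functions on $\G$, by ii) of Definition \ref{field}.

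\para{The continuous case}
For a locally compact groupoid $\G$, let $\U^0(\G)$ be the category of continuous unitary representations on Hilbert bundles in the sense of Fell \cite{Fel}. Its morphisms are the continuous, equivariant, fibrewise linear maps $a$ with $\|a\|=\sup_x\|a_x\|<\infty$. Over a locally compact base, a continuous section passes through every vector of such a bundle \cite[Thm.~10.5]{Fel}. The groupoid $\T^0(\G)$ and its topology are defined as above, using continuous sections.

\section{The Regular Representation}\label{regsec}

Throughout this section $\G$ is a Hausdorff Lie groupoid.

\para{Construction}
For a representation $R$, let $L[R]$ be the field with fibres
\[
L^2(\G^x;R_x)=L^2(\G^x)\otimes R_x.
\]
Its sections along $p:U\to M$ are the properly supported sections $\Xi$ of $R$ along the map $U\times_M\G\to M$, $(u,h)\mapsto p(u)$. Their inner products are fibre integrals of properly supported smooth functions, and hence are smooth. The formula $(g\Xi)(h)=g_R\,\Xi(g^{-1}h)$ makes $L[R]$ a representation, which is unitary if $R$ is.

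The \emph{regular representation} is $L=L[\one]$. Every $f\in C_c^\infty(\G)$ gives a compactly supported section $x\mapsto f_x=f|_{\G^x}$ of $L$, and the $f_x$ are dense in $L_x$. The identity maps of the fibres constitute a morphism
\begin{equation}\label{j}
L\otimes R\longrightarrow L[R].
\end{equation}
For $f,f'\in C_c^\infty(\G)$, the corresponding representative function pulls back to
\[
c_{f,f'}(g)=\ip{g f_{s(g)}}{f'_{t(g)}}=\int f(g^{-1}h)\,\overline{f'(h)}\,d\mu^{t(g)}(h).
\]

\begin{lemma}\label{coef}
Let $g_0\in\G$.
\begin{enumerate}
\item[a)] Every neighbourhood of $g_0$ contains the support of some $c_{f,f'}$ with $c_{f,f'}(g_0)\ne0$.
\item[b)] A tangent vector at $g_0$ which annihilates the pullbacks of all representative functions is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
a) The support of $c_{f,f'}$ lies in $(\operatorname{supp}f')(\operatorname{supp}f)^{-1}$. Take $f,f'\ge0$, positive at $1_{s(g_0)}$ and at $g_0$ respectively, with small supports.

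b) The functions $a\circ t$, for $a\in C^\infty(M)$, arise from $\one$. So the vector is tangent to $\G^{x'}$, where $x'=t(g_0)$, and it is the velocity at $\epsilon=0$ of a curve $g_\epsilon$ in $\G^{x'}$. Differentiating $c_{f,f'}(g_\epsilon)$, we find that the continuous function $h\mapsto\frac d{d\epsilon}\big|_0f(g_\epsilon^{-1}h)$ on $\G^{x'}$ integrates to zero against every $f'$. It therefore vanishes. At $h=1_{x'}$ this says that $\frac d{d\epsilon}\big|_0f(g_\epsilon^{-1})=0$ for all $f$, so the velocity is zero.
\end{proof}

\para{Contraction operators}
Let $R$ be unitary and let $v$ be a compactly supported section of $R$. For $w\in R_x$, put
\[
\varphi_{w,v}(h)=\ip w{h\,v(s(h))}\qquad(h\in\G^x).
\]
Contracting an $R_x$-valued function on $\G^x$ against $h\,v(s(h))$ gives an operator $L_x\otimes R_x\to L_x$ of norm at most $\|v\|=\sup_y\|v(y)\|$. These operators form a morphism of representations
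\begin{equation}\label{m}
m_v:L\otimes R\longrightarrow L,\qquad\xi\otimes w\longmapsto\varphi_{w,v}\,\xi.
\end{equation}
Indeed, they are equivariant because $\varphi_{gw,v}(h)=\varphi_{w,v}(g^{-1}h)$. If $\xi$ and $w$ are sections along $p$, then $\xi(u,h)\ip{w(u)}{h\,v(s(h))}$ is smooth and properly supported on $U\times_M\G$.

\begin{lemma}\label{dense}
The functions $\varphi_{\eta,f}$, for $\eta\in L_x$ and $f\in C_c^\infty(\G)$, belong to $C_0(\G^x)$ and generate a dense subalgebra of it.
\end{lemma}

\begin{proof}
For $\eta=f'_x$, the function $\varphi_{\eta,f}$ is the restriction of $\overline{c_{f,f'}}$ and has compact support. In general it is a uniform limit of such functions. The family is closed under conjugation. By Lemma \ref{coef}~a) it separates points and has no common zero. Apply the Stone--Weierstrass theorem.
\end{proof}

\section{Proof of the Reconstruction Theorem}\label{proofsec}

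We show first that an arrow of $\T(\G)$ acts on $L$ by a translation, and then that it is determined by its action on $L$. In both propositions $\G$ is Hausdorff.

\begin{proposition}\label{transl}
For each arrow $\lambda:x\to x'$ of $\T(\G)$, there is an arrow $g:x\to x'$ of $\G$ with $\lambda_L=g_L$.
\end{proposition}

\begin{proof}
Put $A=\lambda_L$. We identify bounded continuous functions on $\G^x$ and on $\G^{x'}$ with multiplication operators. This is isometric, since the Haar measures have full support. Naturality with respect to $m_f:L\otimes L\to L$, together with $\lambda_{L\otimes L}=A\otimes A$, gives
\[
A\,\varphi_{\eta,f}\,A^{-1}=\varphi_{A\eta,f}.
\]
By Lemma \ref{dense}, conjugation by $A$ is therefore an algebra homomorphism $C_0(\G^x)\to C_0(\G^{x'})$. Follow it by evaluation at $1_{x'}$. The resulting homomorphism sends $\varphi_{\eta,f}$ to $\ip{A\eta}{f_{x'}}$, so it is nonzero. Hence it is evaluation at some $h\in\G^x$. This means that
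\[
A^*f_{x'}=h\,f_{s(h)}\qquad\text{for all }f\in C_c^\infty(\G).
\]
If $s(h)\ne x'$, we could choose $f$ with $f_{x'}=0$ and $f_{s(h)}\ne0$, which is absurd. So $s(h)=x'$ and $A^*=h_L$. Take $g=h^{-1}$.
\end{proof}

\begin{proposition}\label{absorb}
If $\lambda:x\to x$ is an arrow of $\T(\G)$ with $\lambda_L=\id$, then $\lambda=\id$.
\end{proposition}

\begin{proof}
Let $v$ be a compactly supported section of a representation $R$. The function $\omega(h)=1+\|h\,v(s(h))\|^2$ is smooth on $\G$, and it satisfies
\[
\omega(gh)\le\max(1,\|g_R\|^2)\,\omega(h).
\]
Let $L^v$ be the representation with fibres $L^2(\G^x,\omega\mu^x)$ and with the same sections and the same translations as $L$. If $R$ is unitary then $\omega(gh)=\omega(h)$, and $L^v$ is unitary too.

The inclusion $L^v\to L$ is a morphism, injective on each fibre. Hence $\lambda_{L^v}=\id$. By \eqref{j}, we have $\lambda_{L[R]}=\id\otimes\lambda_R$. Now
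\begin{equation}\label{T}
(T_v\xi)(h)=\xi(h)\,h\,v(s(h))
\end{equation}
defines a morphism $T_v:L^v\to L[R]$ of norm at most one. Naturality gives $(\id\otimes\lambda_R)T_v\xi=T_v\xi$. For $\xi\in C_c^\infty(\G^x)$, both sides are continuous functions on $\G^x$. Choose $\xi$ with $\xi(1_x)=1$ and evaluate at $1_x$. We get $\lambda_Rv(x)=v(x)$, and such vectors $v(x)$ are dense in $R_x$.
\end{proof}

\begin{theorem}[Reconstruction Theorem]\label{main}
If a Lie groupoid $\G$ is Hausdorff, then $\pi:\G\to\T(\G)$ is an isomorphism of groupoids and of $C^\infty$-spaces. In particular, $\T(\G)$ is a Lie groupoid. If $\G$ is not Hausdorff, then $\pi$ is not injective.
\end{theorem}

\begin{proof}
Suppose that $\G$ is Hausdorff. Given $\lambda$, choose $g$ as in Proposition \ref{transl}. Proposition \ref{absorb}, applied to $\pi(g)^{-1}\lambda$, shows that $\lambda=\pi(g)$. By Lemma \ref{coef}~a), the representative functions separate the points of $\G$ and generate its topology. So $\pi$ is a homeomorphism. By Lemma \ref{coef}~b), near each arrow finitely many of their real and imaginary parts form a chart of $\G$. So they generate the sheaf of smooth functions.

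Suppose now that $g\ne g'$ have no disjoint neighbourhoods. They have the same source and the same target, since $M$ is Hausdorff. Every continuous function on $\G$ takes the same value at both. Applying this to the representative functions, we get $g_R=g'_R$ for all $R$.
\end{proof}

\begin{corollary}\label{ff}
Let $\G$ be Hausdorff and let $f,f':S\to M$ be smooth maps. The tensor preserving isomorphisms between the functors $R\mapsto f^*R$ and $R\mapsto f'^*R$ correspond bijectively to the smooth maps $\gamma:S\to\G$ with $s\circ\gamma=f$ and $t\circ\gamma=f'$.
\end{corollary}

\begin{proof}
Such an isomorphism gives a map $S\to\T(\G)$ along which the representative functions are smooth. The converse is part of the definition of a representation.
\end{proof}

\para{Example}
For non-Hausdorff groupoids, no other procedure could do better with these representations. Let $\G$ be the bundle of groups over $\R$ obtained from $\R\times\Z/2$ by identifying the two points over each $x\ne0$. Every arrow acts as the identity in every representation. So $\G$ and the unit groupoid of $\R$ have the same tensor category and the same forgetful functor.

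\begin{theorem}\label{lc}
For every locally compact groupoid $\G$, the homomorphism $\pi:\G\to\T^0(\G)$ is an isomorphism of topological groupoids.
\end{theorem}

\begin{proof}
Let $L$ be the Hilbert bundle with fibres $L^2(\G^x)$ generated by the sections coming from $C_c(\G)$. A compactly supported continuous section of $t^*R$ over $\G$ is a uniform limit, with supports in a fixed compact set, of finite sums of sections $h\mapsto\xi(h)\,w(t(h))$. Hence it defines a continuous section of $L\otimes R$. It follows that, for compactly supported $v$, formula \eqref{T} defines a morphism $T_v:L\to L\otimes R$ in $\U^0(\G)$. It has norm $\|v\|$, and its adjoint is the morphism $m_v$ of \eqref{m}.

Lemma \ref{coef}~a), Lemma \ref{dense} and Proposition \ref{transl} now hold with $C_c$ in place of $C_c^\infty$, by the same proofs. So does Proposition \ref{absorb}, with $L$ and $L\otimes R$ in place of $L^v$ and $L[R]$. Conclude as in Theorem \ref{main}.
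\end{proof}

\section{Fibre Functors of Locally Compact Groupoids}

In this section $\G$ and $\H$ are locally compact groupoids. The letters $v,v'$ denote compactly supported continuous sections, and $\omega_x$ denotes the functor $R\mapsto R_x$.

A family of morphisms with common target $R$ is \emph{total} if, for each $x$, the images span a dense subspace of $R_x$. For example, the family of all $T_v:L\to L\otimes R$ is total. Indeed, the functions $T_v\xi$ with $\xi\in C_c(\G^x)$ span a $C_c(\G^x)$-module of continuous $R_x$-valued functions which takes every value at every point.

\begin{definition}\label{adm}
A \emph{unitary tensor functor} $F:\U^0(\G)\to\U^0(\H)$ is a linear, symmetric tensor functor, with unitary constraints, such that $F(a^*)=F(a)^*$ whenever the fibrewise adjoint $a^*$ is a morphism. It is \emph{admissible} if it preserves total families and preserves the property of having no zero fibre. Isomorphisms of such functors are to be unitary and tensor preserving.
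\end{definition}

Every $P^*$ is admissible, as one sees on the fibres. The condition on zero fibres cannot be omitted. For $\G=\Z$, the functor which takes the closed span of the eigenvectors satisfies all the other conditions and annihilates $L$.

We begin with the case where $\H$ is a point.

\begin{proposition}\label{point}
Every admissible functor $F$ from $\U^0(\G)$ to Hilbert spaces is isomorphic to $\omega_x$ for some $x\in M$.
\end{proposition}

\begin{proof}
We suppress the constraints of $F$. The space $K=F(L)$ is nonzero. For $w\in F(R)$ and a section $v$ of $R$, define an operator on $K$ by
\[
M_{w,v}\,\xi=F(m_v)(\xi\otimes w).
\]
The endomorphisms of $L$ which have adjoints form a $C^*$-algebra, on which $F$ is a $*$-homomorphism. Hence $\|F(m_v)\|^2=\|F(m_vT_v)\|\le\|v\|^2$, so that $\|M_{w,v}\|\le\|w\|\,\|v\|$. Since the family of the $F(T_v)=F(m_v)^*$ is total,
\begin{equation}\label{inj}
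M_{w,v}\,\xi=0\ \text{ for all }v\qquad\Longrightarrow\qquad\xi\otimes w=0.
\end{equation}

(a) \emph{A commutative algebra.} Let $v'$ be a section of $R'$, and let $\gamma$ denote the symmetry exchanging $R$ and $R'$. By inspection of \eqref{m} and \eqref{T},
\begin{gather*}
m_{v\otimes v'}=m_{v'}(m_v\otimes\id)=m_v(m_{v'}\otimes\id)(\id\otimes\gamma),\\
T_{v'}m_v=(m_v\otimes\id)(\id\otimes\gamma)(T_{v'}\otimes\id).
\end{gather*}
Apply $F$, insert $w$, and insert $w'\in F(R')$ or contract against it. We obtain
\begin{gather}
M_{w\otimes w',v\otimes v'}=M_{w',v'}M_{w,v}=M_{w,v}M_{w',v'},\label{mult}\\
M_{w',v'}^*M_{w,v}=M_{w,v}M_{w',v'}^*.\notag
\end{gather}
So all these operators generate a commutative $C^*$-algebra. By \eqref{inj}, some $M_{w,v}$ with $R=L$ is nonzero. Choose a character $\chi$ which does not vanish on it.

(b) \emph{A tensor preserving transformation.} For $a\in C_c(M)$, viewed as a section of $\one$, put $n_a=M_{1,\bar a}$. The map $a\mapsto n_a$ is a bounded algebra homomorphism, and $M_{w,av}=n_{\bar a}M_{w,v}$. Taking $a=1$ on the support of $v$, we see that $a\mapsto\chi(n_a)$ is nonzero. Hence it is evaluation at some point $x$.

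Thus $\chi(M_{w,v})=\chi(M_{w,av})$ whenever $a(x)=1$. Shrinking the support of $a$, we get $|\chi(M_{w,v})|\le\|w\|\,\|v(x)\|$. So there are contractions $u_R:F(R)\to R_x$ with
\[
\chi(M_{w,v})=\ip{u_Rw}{v(x)}.
\]
We have $u_L\ne0$ and $u_\one=\id$, and \eqref{mult} gives $u_{R\otimes R'}=u_R\otimes u_{R'}$. If $b:R\to R'$ has an adjoint, then $m_{v'}(\id\otimes b)=m_{b^*v'}$. Hence $u$ is natural with respect to such $b$.

(c) \emph{Unitarity.} Naturality with respect to $m_v$ and $T_v$ gives, for $w\in F(R)$ and $z\in R_x$,
\begin{equation}\label{two}
u_LM_{w,v}=\varphi_{u_Rw,v}\,u_L,\qquad u_LM^*_{u_R^*z,v}=\overline{\varphi_{z,v}}\,u_L.
\end{equation}
Both $M_{w,v}$ and multiplication by $\varphi_{u_Rw,v}$ are normal. By the Fuglede--Putnam theorem \cite{Put}, the first identity remains true when they are replaced by their adjoints. Put $w=u_R^*z$ and compare with the second identity. With $z'=z-u_Ru_R^*z$, we find that $\overline{\varphi_{z',v}}\,u_L=0$ for all $v$.

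Choose $\xi$ with $u_L\xi\ne0$, and a point $h$ in the support of the measure $|u_L\xi|^2\mu^x$. By continuity, $\ip{z'}{h\,v(s(h))}=0$ for all $v$. So $z'=0$, that is, $u_Ru_R^*=\id$.

If $u_Rw=0$, then \eqref{two} gives $M_{w,v}^*u_L^*=0$. By normality, $M_{w,v}u_L^*=0$ for all $v$. Since $u_L^*\ne0$, \eqref{inj} forces $w=0$. Thus $u_R$ is unitary.

(d) \emph{Naturality.} For any morphism $b:R\to R'$ we have $(\id\otimes b)T_v=T_{bv}$. Therefore
\[
\bigl(u_L\otimes u_{R'}F(b)\bigr)F(T_v)=(T_{bv})_x\,u_L=\bigl(u_L\otimes b_xu_R\bigr)F(T_v).
\]
By totality, $u_{R'}F(b)=b_xu_R$.
\end{proof}

\begin{theorem}\label{B}
The functor $P\mapsto P^*$ is an equivalence from the groupoid of principal $\G$-bundles over $\H$ to the groupoid of admissible functors $\U^0(\G)\to\U^0(\H)$.
\end{theorem}

\begin{proof}
Let $F$ be admissible. For $y\in N$, the functor $F_y:R\mapsto F(R)_y$ is admissible too. Let $P$ be the set of triples $p=(y,x,u)$, where $u:F_y\to\omega_x$ is an isomorphism, and put $\sigma(p)=y$, $\tau(p)=x$. Both groupoids act on $P$ by composition. By Proposition \ref{point}, $\sigma$ is surjective. By Theorem \ref{lc}, $\G$ acts freely and transitively on each of its fibres.

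Give $P$ the coarsest topology making continuous $\sigma$ and all the functions
\[
c_{w,v}(p)=\ip{u_Rw(y)}{v(x)},
\]
where $w$ is a continuous section of $F(R)$. Taking $R=\one$ shows that $\tau$ is continuous. Since $u_R$ is unitary, the function
\[
\|u_Rw(y)-v(x)\|^2=\|w(y)\|^2-2\operatorname{Re}c_{w,v}(p)+\|v(x)\|^2
\]
is continuous on $P$. Hence the $u_R$ form an isomorphism of Hilbert bundles $\sigma^*F(R)\to\tau^*R$. It follows that both actions are continuous. If $p'=(y,x',u')$ equals $gp$, then
\[
\ip{g\,v(x)}{v'(x')}=\ip{u_R^{-1}v(x)}{(u_R')^{-1}v'(x')}.
\]
The right side is continuous in $(p',p)$. By Theorem \ref{lc}, so is $g$.

We show that $\sigma$ is open. Let $p_0=(y_0,x_0,u_0)$. A basic neighbourhood of $p_0$ is the intersection of the preimage of a neighbourhood of $y_0$ with a set
\[
\Omega=\Bigl\{p:\sum_{i=1}^n|c_i(p)-c_i(p_0)|^2<\epsilon\Bigr\},\qquad c_i=c_{w_i,v_i}.
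\]
The operators $A_i(y)=M_{w_i(y),v_i}-c_i(p_0)$ form continuous endomorphisms of the bundle $F(L)$. For any $p=(y,x,u)$, \eqref{two} shows that $u_L$ transforms $A_i(y)$ into multiplication by the function
\[
h\longmapsto c_i(h^{-1}p)-c_i(p_0)\qquad(h\in\G^x).
\]
For $p=p_0$, these continuous functions vanish at $1_{x_0}$. So there is a continuous section $\xi$ of $F(L)$ such that
\[
\sum_i\|A_i(y)\xi(y)\|^2<\epsilon\,\|\xi(y)\|^2
\]
at $y=y_0$, and hence for all $y$ near $y_0$. For such a $y$ and any $p$ above it, the inequality forces $h^{-1}p\in\Omega$ for some $h$. Thus $\sigma(\Omega)$ is a neighbourhood of $y_0$.

So $P$ is a principal bundle, and it depends functorially on $F$. The equivariant isomorphisms $\sigma^*F(R)\to\tau^*R$ descend to an isomorphism $F\cong P^*$. Conversely, if $F=Q^*$, each point of $Q$ determines a triple, by \ref{bundles}. The resulting natural map $Q\to P$ is continuous and equivariant, and hence is an isomorphism.
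\end{proof}

By a \emph{unitary equivalence} we mean a pair of unitary tensor functors which preserve the norms of morphisms and are mutually inverse up to isomorphism. No admissibility is assumed.

\begin{corollary}
The groupoids $\G$ and $\H$ are Morita equivalent if and only if $\U^0(\G)$ and $\U^0(\H)$ are unitarily equivalent.
\end{corollary}

\begin{proof}
An invertible bundle gives a unitary equivalence. For the converse, by Theorem \ref{B}, it suffices to express the two notions in Definition \ref{adm} through norms and tensor products.

A morphism $j:R'\to R$ is fibrewise isometric if and only if $\|(\id_Q\otimes j)b\|=\|b\|$ for all $Q$ and all morphisms $b$ into $Q\otimes R'$. For sufficiency take $b=T_v$, which gives $\|jv\|=\|v\|$, and shrink the support of $v$.

A family is total if and only if every isometric morphism through which all its members factor is invertible. This is because the closed spans of the images form a subrepresentation.

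Finally, $Q$ has no zero fibre if and only if every isometric $j$ for which $\id_Q\otimes j$ is invertible is itself invertible. For sufficiency, let $j$ be the inclusion of the subrepresentation of $\one$ whose fibres vanish exactly where those of $Q$ do.
\end{proof}

\section{Fibre Functors of Proper Lie Groupoids}

We now turn to the setting of \cite{T1}. A \emph{smooth Euclidean field} is a field of the kind described in \cite[5.8]{T1} whose sheaf of sections is locally finitely generated. These fields form a category $\Euc(S)$ over each manifold $S$. Let $\E(\G)$ be the category of representations of $\G$ on them. A \emph{metric} on an object $E$ is a morphism $E\otimes\bar E\to\one$ which is positive definite Hermitian on each fibre. A \emph{quotient map} is a morphism which is an epimorphism on sheaves of sections.

\begin{definition}\label{exact}
A tensor* functor, that is, a linear symmetric tensor functor compatible with conjugation, is \emph{exact} if it preserves metrics and quotient maps. Isomorphisms of such functors are to be self-conjugate and tensor preserving.
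\end{definition}

Both notions are stable under pullback, and can be tested after pullback along a surjective submersion. So every $P^*$ is exact, and Morita equivalences preserve and reflect both notions.

\para{Known facts}\label{facts}
Let $\G$ be a proper Lie groupoid. We use the following results.
\begin{enumerate}
\item[i)] The groupoid $\G$ is isomorphic, with its $C^\infty$-structure, to the groupoid of self-conjugate, tensor preserving isomorphisms between the functors $R\mapsto R_x$ on $\E(\G)$ \cite[8.9]{T1}. As in Corollary \ref{ff}, isomorphisms $f^*\cong f'^*$ therefore correspond to smooth maps into $\G$.
\item[ii)] Every object of $\E(\G)$ has a metric, and there are invariant smooth cut-off functions \cite[6.6, 8.7]{T1}. A Euclidean field of constant dimension is a vector bundle \cite[5.4]{T1}.
\item[iii)] Every orbit has an invariant open neighbourhood $U$ with a Morita equivalence $K\ltimes V\to\G|_U$, where $V$ is a real linear representation of a compact Lie group $K$ \cite{Zun}, \cite[1.5]{T1}. It induces an equivalence of the categories $\E$ \cite[4.4]{T1}.
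\item[iv)] Let $\psi$ be an invariant smooth function supported in an invariant open set $U$. Each $E\in\E(\G|_U)$ has a cut-off $E_\psi\in\E(\G)$. Its fibre is $E_x$ where $\psi(x)\ne0$ and is zero elsewhere, and its sections are the extensions by zero of the $\psi\zeta$, for $\zeta$ a section of $E$ \cite[8.8]{T1}.
\end{enumerate}
The functor $E\mapsto E_\psi$ preserves quotient maps. There are evident morphisms
\begin{equation}\label{cut}
E_\psi\otimes E'_\psi\to(E\otimes E')_\psi,\qquad(R|_U)_\psi\to R\quad(R\in\E(\G)).
\end{equation}
They are identities over any invariant open set on which $\psi=1$.

\begin{lemma}\label{supp}
Let $F:\E(\G)\to\Euc(S)$ be a tensor* functor. There is a continuous map $o:S\to M/\G$ such that $F(\psi)=\psi\circ o$ for all $\psi\in\operatorname{End}(\one)=C^\infty(M)^{\G}$. If a morphism $a$ is invertible over an invariant open set $U$, then $F(a)$ is invertible over $o^{-1}(U/\G)$.
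\end{lemma}

\begin{proof}
Fix $y\in S$ and put $\chi(\psi)=F(\psi)(y)$. By summing cut-off functions one constructs an invariant smooth function $\beta$ which is proper on $M/\G$. The element $\beta-\chi(\beta)$ of $\ker\chi$ has compact zero set in $M/\G$. If $\ker\chi$ had no common zero, it would therefore contain an invertible finite sum $\sum\psi_i\bar\psi_i$. So $\chi$ is evaluation at a unique orbit $o(y)$. The map $o$ is continuous because the invariant smooth functions generate the topology of $M/\G$.

If $o(y)\in U/\G$, choose $\psi$ supported in $U$ and equal to one near $o(y)$. Then $\psi a^{-1}$ extends by zero to a morphism. Its image under $F$ is inverse to $F(a)$ near $y$.
\end{proof}

\begin{lemma}\label{group}
Let $F$ be a tensor* functor, preserving metrics, from the finite dimensional representations of a compact Lie group $K$ to $\Euc(S)$. Locally on $S$, it is isomorphic to $W\mapsto S\times W$.
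\end{lemma}

\begin{proof}
Equip each $W$ with an invariant inner product, and $F(W)$ with its image. Each fibre $F_y$ is then a symmetric fibre functor which preserves adjoints. Any two such functors are unitarily tensor isomorphic \cite[Appendix]{HM}, so $F_y$ is unitarily isomorphic to the forgetful functor. Such an isomorphism is self-conjugate, being natural with respect to the metrics. In particular, each $F(W)$ has constant dimension and is a vector bundle.

Choose a faithful $W_0$. There is a vector $e$, in a direct sum $W_1$ of tensor products of copies of $W_0$ and $\bar W_0$, whose stabilizer in the unitary group $U(W_0)$ is $K$ \cite[III.4]{BtD}. A local unitary trivialization of $F(W_0)$ trivializes $F(W_1)$. It turns $F(e)$ into a smooth map with values in the orbit $U(W_0)e\cong U(W_0)/K$. Lifting this map locally to $U(W_0)$, we may change the trivialization so that $F(e)=e$.

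Every unitary tensor isomorphism from $F_y$ to the forgetful functor now acts on $W_0$ by an element of $K$. So exactly one of them acts on $W_0$ as the identity. It depends smoothly on $y$ on every $W$, because $W$ is a direct summand of a sum of tensor products of copies of $W_0$ and $\bar W_0$.
\end{proof}

\begin{proposition}\label{local}
Let $\G$ be proper. Locally on $S$, every exact functor $F:\E(\G)\to\Euc(S)$ is isomorphic to $f^*$ for a smooth map $f$ into $M$.
\end{proposition}

\begin{proof}
Fix $y_0\in S$. We shrink $S$ about $y_0$ finitely many times.

(a) \emph{Reduction to a linear action.} Choose $U$ about $o(y_0)$ as in \ref{facts}~iii). Choose $\psi$ supported in $U$ and equal to one on an invariant open neighbourhood of $o(y_0)$. We may assume that $o(S)$ lies in that neighbourhood. By Lemma \ref{supp}, $F$ inverts the morphisms \eqref{cut}, including $\one_\psi\to\one$. Hence $F'(E)=F(E_\psi)$ is an exact tensor* functor on $\E(\G|_U)$, and $F(R)\cong F'(R|_U)$. We may thus assume that $\G=K\ltimes V$.

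(b) \emph{Trivial bundles.} For a representation $W$ of $K$, put $\triv W=V\times W\in\E(\G)$. By Lemma \ref{group}, we may assume that $F(\triv W)=S\times W$, naturally in $W$. Morphisms $\one\to\triv W$ are equivariant smooth maps $\alpha:V\to W$. The image under $F$ of the inclusion $V\to V\otimes\C$ is a smooth map $f:S\to V\otimes\C$. It takes values in $V$, by compatibility with conjugation. We claim that
\begin{equation}\label{cov}
F(\alpha)=\alpha\circ f.
\end{equation}
For polynomial $\alpha$ this holds because $F$ is a tensor functor. Invariant polynomials separate orbits, so $o(y)=Kf(y)$.

Given any $\alpha$ and $y$, there is an equivariant polynomial map $\alpha_0$ with $\alpha_0(f(y))=\alpha(f(y))$. Indeed, the values at $f(y)$ of such maps form a linear subspace of $W$, and by approximation and averaging its closure contains $\alpha(f(y))$. By Lemma \ref{supp},
\[
\|F(\alpha-\alpha_0)(y)\|^2=F(\|\alpha-\alpha_0\|^2)(y)=\|(\alpha-\alpha_0)(f(y))\|^2=0.
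\]
This proves \eqref{cov}. By duality, $F(a)=f^*a$ for every morphism $a:\triv W\to\triv{W'}$.

(c) \emph{Presentations.} We may assume that $f(S)$ lies in an invariant open ball $B$ centred at the origin. Call $q:\triv W\to E$ a \emph{presentation} of $E$ if it is a quotient map over $2B$.

Every $E$ has a presentation. To see this, choose global sections $\zeta_1,\dots,\zeta_n$ which generate $E$ over $3B$. By the smoothness of the action and a partition of unity, the translated sections satisfy
\[
k\cdot\zeta_i=\sum_ja_{ij}(k,\cdot)\,\zeta_j\quad\text{over }3B,
\]
with $a_{ij}$ smooth on $K\times3B$. Replacing $a_{ij}(k,\cdot)$ by $a_{ij}(k,\cdot)-a_{ij}(1,\cdot)+\delta_{ij}$, we may assume that $a_{ij}(1,\cdot)=\delta_{ij}$. By the Peter--Weyl theorem there is a representative function $r$ on $K$, approximating the Dirac measure at $1$, for which the matrix $\int r(k)a_{ij}(k,\cdot)\,dk$ is invertible over $2B$. The global sections $\int r(k)\,k\cdot\zeta_i\,dk$ then generate $E$ over $2B$. Their translates span a finite dimensional representation $W$ of $K$, and evaluation $\triv W\to E$ is a presentation.

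If $q$ is a presentation, then $F(q)$ is a quotient map. Indeed, take $\psi$ supported in $2B$ and equal to one on $B$. Then $q_\psi$ is a quotient map, and Lemma \ref{supp} identifies $F(q_\psi)$ with $F(q)$.

(d) \emph{Comparison.} Let $q$ be a presentation of $E$, and let $\phi$ be a metric on $E$. By (b), $F$ and $f^*$ agree on the form $\phi\circ(q\otimes\bar q)$. Since $F(\phi)$ and $f^*\phi$ are both definite, the quotient maps
\[
F(q):S\times W\to F(E),\qquad f^*q:S\times W\to f^*E
\]
have the same kernel in each fibre, namely the radical of that form. So there is a unique isomorphism $u_E:F(E)\to f^*E$ with $u_EF(q)=f^*q$.

It does not depend on $q$, because two presentations $q,q'$ can be compared with the presentation $(q,q')$ defined on the direct sum. It is natural, because for $a:E\to E'$ and a presentation $q'$ of $E'$, the morphism $(q',aq)$ is also a presentation of $E'$. It is self-conjugate and tensor preserving, because conjugates and tensor products of presentations are presentations.
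\end{proof}

\begin{theorem}\label{C}
Let $\G$ be a proper Lie groupoid and $\H$ any Lie groupoid. The functor $P\mapsto P^*$ is an equivalence from the groupoid of smooth principal $\G$-bundles over $\H$ to the groupoid of exact functors $\E(\G)\to\E(\H)$. In particular, two proper Lie groupoids are Morita equivalent if and only if there are mutually quasi-inverse exact functors between their categories $\E$.
\end{theorem}

\begin{proof}
Given $F$, let $P$ be the set of triples $(y,x,u)$, where $u$ is an isomorphism from $R\mapsto F(R)_y$ to $R\mapsto R_x$. By Proposition \ref{local}, $N$ is covered by open sets $N_i$ over which $F\cong f_i^*$, for smooth maps $f_i:N_i\to M$. By \ref{facts}~i), this identifies the part of $P$ over $N_i$ with the manifold $\{(g,y):s(g)=f_i(y)\}$, and the transition maps $N_i\cap N_j\to\G$ are smooth. So $P\to N$ is a smooth principal $\G$-bundle.

Over the arrows of $\H$ from $N_i$ to $N_j$, the action of $\H$ on the $F(R)$ is an isomorphism $(f_i\circ s)^*\cong(f_j\circ t)^*$. By \ref{facts}~i) again, it is given by a smooth map into $\G$. Hence $\H$ acts smoothly on $P$.

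The local isomorphisms $F\cong f_i^*$ glue to an isomorphism $F\cong P^*$. If $F=Q^*$, the natural map $Q\to P$ is smooth and equivariant, and hence is an isomorphism. The last assertion follows because composition of bundles corresponds to composition of functors.
\end{proof}

\end{document}
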